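\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wolf}{\dot{W}^{\mu}_{\frac{2}{3}(d-s),\frac32}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Density differences and Wolff energy]{Density differences and Wolff energy:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chousionis, Prat and Tolsa proved that, when $0<s<d$ is not an integer, the Wolff energy of a measure in $\R^d$ is comparable to the squared $L^2$ norm of a square function built from differences of its $s$-dimensional densities. We give a short direct proof, based on Taylor's formula and Fubini's theorem. It uses neither weak limits nor analytic varieties, and its constant is polynomial in $1/\dist(s,\Z)$.
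\end{abstract}

\maketitle

\section{Introduction}

Fix $0<s<d$. For a Radon measure $\mu$ in $\R^d$ and an open ball $B(x,r)$, consider the density and the density difference
$$\theta^s_\mu(x,r)=\frac{\mu(B(x,r))}{r^s},\qquad
\Delta^s_\mu(x,r)=\theta^s_\mu(x,r)-\theta^s_\mu(x,2r).$$
The Wolff energy of $\mu$ is the integral against $\mu$ of the potential
$$\wolf(x)=\int_0^\infty\theta^s_\mu(x,r)^2\,\frac{dr}r.$$
In answer to a question of Nazarov, Chousionis, Prat and Tolsa \cite[Theorem 1.1]{CPT} showed that for non-integer $s$ this energy keeps its size when $\theta^s_\mu$ is replaced by $\Delta^s_\mu$. The purpose of this paper is to give a simple proof of their theorem, in the following quantitative form.

\begin{theorem}\label{main}
Suppose that $0<s<d$ and $\kappa:=\dist(s,\Z)>0$. Then every Radon measure $\mu$ in $\R^d$ satisfies
\begin{align*}
\frac14\iint_0^\infty\Delta^s_\mu(x,r)^2\,\frac{dr}r\,d\mu(x)
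&\le\int\wolf(x)\,d\mu(x)\\
&\le\frac{C}{\kappa^{N}}\iint_0^\infty\Delta^s_\mu(x,r)^2\,\frac{dr}r\,d\mu(x),
\end{align*}
where $C$ and $N$ depend only on $d$.
\end{theorem}

Neither the measure nor the integrals are assumed to be finite.

The proof in \cite{CPT}, the only earlier one we know of, is indirect. A compactness argument modelled on \cite{CGLT} produces a non-zero measure whose density differences vanish on its support. This measure is shown to be Ahlfors--David regular, and its support is shown to be a real analytic variety, by a method which goes back to Kirchheim and Preiss \cite{KP}. The structure theory of such varieties then forces $s$ to be an integer. A further argument removes a doubling hypothesis used in the compactness step.

We work with the given measure throughout. In outline, suppose that $\Delta^s_\mu$ is very small, over a long range of scales, on a set $G$ which carries most of the mass of a ball. Then every smooth radial average of $\mu$ is almost constant on $G$. Pass to a ball in which $G$ is close to a plane $V$ of the least possible dimension $n$. If a smooth function is almost constant on $G$, then its derivatives along $V$ almost vanish on $G$, for otherwise $G$ would be close to an $(n-1)$-plane in a smaller ball. The point is that this observation can be applied \emph{twice}. Hence the Laplacian along $V$ of a radial average almost vanishes. For a suitable kernel this Laplacian is essentially $4^{n-s}-2^{n-s}$, and so $s$ is close to $n$.

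Several ingredients come from earlier work. From \cite[Section 2]{CPT} we keep the reduction to a local statement, the representation of radial kernels by characteristic functions of balls, and the telescoping over dyadic scales. Minimizing the dimension, with the help of a quadratic estimate for centers of mass, is the scheme of the tangent measure proof of Marstrand's density theorem \cite{Mar}; see \cite[Chapter 14]{Mat}, \cite[Chapter 3]{DL} or the summary in \cite{DM}. Our first application of the observation above is a form of that estimate. The second replaces the touching ball argument in that scheme. Taylor expansions of smoothed odd kernels, and traces along a plane, appear in the study of Riesz transforms and their square functions; see \cite{MP}, \cite{RT} and \cite{JNT}. No result of these works is used in the proof of Theorem \ref{main}.

Section \ref{secproof} contains the whole proof. Section \ref{secconst} adds two remarks on the constants. We write $A\lesssim B$ for $A\le CB$, and $A=O(B)$ for $|A|\le CB$, where $C$ depends only on $d$ unless stated otherwise. We put $B_0=B(0,1)$, and call a number \emph{dyadic} if it is an integer power of $2$.

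\section{From density differences to the Wolff energy}\label{secproof}

The theorem is obtained by integrating the next statement over all locations and scales.

\begin{propo}\label{local}
Let $s$ and $\kappa$ be as in Theorem \ref{main}. There is $\eta=\eta(s,d)\in(0,1)$, with $\eta\gtrsim\kappa^{(d+1)10^{d+1}}$, for which the following holds. If $\mu$ is a Radon measure with $\mu(B_0)=1$ and
\begin{equation}\label{defG}
G=\Bigl\{x\in B_0:\ \int_0^{1/\eta}|\Delta^s_\mu(x,t)|\,dt\le\eta\Bigr\},
\end{equation}
then either $0\notin G$ or $\mu(B_0\setminus G)>\eta$.
\end{propo}

\begin{proof}[Proof of Theorem \ref{main}]
The first inequality follows from $(a-b)^2\le2a^2+2b^2$. For the second, put
$$D(x,r)=\frac1r\int_0^{r/\eta}|\Delta^s_\mu(x,t)|\,dt.$$
Given $x\in\supp\mu$ and $r>0$, apply the proposition to the measure $A\mapsto\mu(x+rA)/\mu(B(x,r))$. It says that the inequality
\begin{equation}\label{alt}
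D(y,r)>\eta\,\theta^s_\mu(x,r)
\end{equation}
holds either for $y=x$, or for all $y$ in a subset of $B(x,r)$ of measure greater than $\eta\,\mu(B(x,r))$. In both cases,
\begin{equation}\label{pointwise}
\eta^3\,\theta^s_\mu(x,r)^2\le D(x,r)^2+\frac1{\mu(B(x,r))}\int_{B(x,r)}D(y,r)^2\,d\mu(y).
\end{equation}
Any ball $B(y,r)$ is covered by $5^d$ balls $B'$ of radius $r/2$, and $B'\subset B(x,r)$ whenever $x\in B'$. Thus $\int_{B(y,r)}\mu(B(x,r))^{-1}d\mu(x)\le5^d$, and integrating \eqref{pointwise} gives
$$\eta^3\int\wolf\,d\mu\le(1+5^d)\iint_0^\infty D(x,r)^2\,\frac{dr}r\,d\mu(x).$$
To finish, note that by Cauchy--Schwarz and Fubini,
\[
\int_0^\infty D(x,r)^2\,\frac{dr}r
\le\frac1\eta\int_0^\infty\!\!\int_0^{r/\eta}\Delta^s_\mu(x,t)^2\,dt\,\frac{dr}{r^2}
=\frac1{\eta^2}\int_0^\infty\Delta^s_\mu(x,t)^2\,\frac{dt}t.\qedhere
\]
\end{proof}

The proposition rests on two lemmas. The first says that radial averages of $\mu$ are almost constant on $G$. We write $\vphi_r(x)=r^{-s}\vphi(x/r)$, and use the same letter for a radial function and its profile. Fix a radial $C^\infty$ function $h$ with $\chi_{B_0}\le h\le\chi_{B(0,2)}$.

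\begin{lemma}\label{average}
Let $\eta\le1/8$ be dyadic, let $\mu(B_0)=1$, and suppose that the set $G$ in \eqref{defG} contains $0$. Then $\mu(B(0,2))\lesssim1$. Moreover, if $\vphi$ is a radial $C^\infty$ function vanishing outside $B(0,2)$, then
$$\vphi_r*\mu(x)=\int\vphi\,d\mu+O(\eta/r)\qquad\text{for all $x\in G$ and all dyadic $r\le2$,}$$
with a constant depending only on $d$ and $\vphi$.
\end{lemma}

\begin{proof}
By Fubini, $\vphi_r*\mu(x)=-\int_0^2t^s\vphi'(t)\,\theta^s_\mu(x,rt)\,dt$ for every $r>0$, so
$$|\vphi_r*\mu(x)-\vphi_{2r}*\mu(x)|\lesssim\frac1r\int_0^{2r}|\Delta^s_\mu(x,t)|\,dt.$$
Summing a geometric series, we get
\begin{equation}\label{tele}
|\vphi_r*\mu(x)-\vphi_R*\mu(x)|\lesssim\eta/r\qquad\text{for $x\in G$ and dyadic $r\le R\le1/\eta$.}
\end{equation}
Since $h_{1/2}*\mu(0)\le2^s$, it follows that $\theta^s_\mu(0,R)\le h_R*\mu(0)\lesssim1$ for dyadic $R\in[1,1/\eta]$. This contains the first assertion. Now take $R=1/(4\eta)$. On $B_0$ we have
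$$|\nabla(\vphi_R*\mu)|\lesssim R^{-s-1}\mu(B(0,4R))\lesssim\eta.$$
By this and \eqref{tele}, consecutive terms in the list
$$\vphi_r*\mu(x),\quad\vphi_R*\mu(x),\quad\vphi_R*\mu(0),\quad\vphi_1*\mu(0)=\int\vphi\,d\mu$$
differ by $O(\eta/r)$.
\end{proof}

The second lemma concerns an arbitrary set and involves no measure. We denote by $\|f\|_{C^k}$ the supremum over $B_0$ of the operator norms of the derivatives of $f$ of orders $0,\dots,k$.

\begin{lemma}\label{plane}
Let $\delta\le1/2$ be dyadic, $\tau=\delta^{10^{d+1}}$, and $0\in G\subset B_0$. There are a ball $B(a,r)\subset B_0$, with $a\in G$ and $r\ge\tau$ dyadic, and a linear subspace $V\subset\R^d$, such that the set $E=\{x\in B_0:a+rx\in G\}$ has the following properties.
\begin{enumerate}
\item[(a)] $\dist(x,V)\le\delta$ for all $x\in E$.
\item[(b)] If $\|f\|_{C^3}\le1$ and $|f|\le\tau$ on $E$, then $|\partial_e^2f(0)|\lesssim\delta$ for all unit vectors $e\in V$.
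\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ve_n=\delta^{10^n}$. Call a ball $B(a,r)\subset B_0$, with $a\in G$ and $r$ dyadic, \emph{$n$-flat} if $\ve_{n+1}r\ge\tau$ and $G\cap B(a,r)$ lies within distance $\ve_{n+1}r$ of an $n$-plane through $a$. The ball $B_0$ is $d$-flat. Let $n\ge0$ be the least integer for which an $n$-flat ball exists, let $B(a,r)$ be such a ball, and let $a+V$ be its plane. Write $\ve=\ve_n$. Then $E$ lies within distance $\ve^{10}$ of $V$, which gives (a). Since (b) is vacuous for $n=0$, assume that $n\ge1$, and fix a unit vector $e\in V$.

We claim that if $\|u\|_{C^2}\le1$, $x\in E\cap B(0,1/2)$ and $\rho\in\{\ve^5,\ve^2\}$, then
\begin{equation}\label{gradient}
\ve\rho\,|\partial_eu(x)|\lesssim\rho^2+\sup_{E\cap B(x,\rho)}|u|.
\end{equation}
Let $v$ be the orthogonal projection of $\nabla u(x)$ onto $V$. We may assume that $v\ne0$, so that $W=V\cap v^\perp$ has dimension $n-1$. The ball $B(a+rx,\rho r)$ is not $(n-1)$-flat, although $\ve\rho r\ge\ve^{10}r\ge\tau$. Hence some $y\in E\cap B(x,\rho)$ satisfies $\dist(y-x,W)>\ve\rho$. Write $y-x=z+z'$ with $z\in V$ and $z'\perp V$. Then $|z'|\le2\ve^{10}\le2\rho^2$, so Taylor's formula gives
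$$v\cdot z=\nabla u(x)\cdot(y-x-z')=u(y)-u(x)+O(\rho^2).$$
Therefore
$$\ve\rho\,|v|\le|v|\dist(y-x,W)\le|v\cdot z|+|z'|\lesssim\rho^2+|u(y)-u(x)|,$$
and \eqref{gradient} follows because $|\partial_eu(x)|\le|v|$.

Let $f$ be as in (b), and recall that $\tau\le\ve^{10}$. With $u=f$ and $\rho=\ve^5$, the claim gives $|\partial_ef|\lesssim\ve^4$ on $E\cap B(0,1/2)$. With $u=\partial_ef$, $x=0$ and $\rho=\ve^2$, it then gives $|\partial_e^2f(0)|\lesssim\ve\le\delta$.
\end{proof}

It remains to apply Lemma \ref{plane} to a radial average.

\begin{proof}[Proof of Proposition \ref{local}]
Let $\delta$ and $\tau$ be as in Lemma \ref{plane}, and put $\eta=\tau^{d+1}$. Assuming that $0\in G$ and $\mu(B_0\setminus G)\le\eta$, we will show that $\kappa\le C_0\delta$ for some $C_0=C_0(d)\ge1$. The proposition then follows by choosing for $\delta$ the largest dyadic number less than $\kappa/C_0$.

Take $a$, $r$, $V$ and $E$ from Lemma \ref{plane}, and let $\nu(A)=r^{-s}\mu(a+rA)$. Then $0\in E$ and $\vphi_t*\nu(x)=\vphi_{rt}*\mu(a+rx)$. Since $\tau\le r\le1$, for $\vphi$ as in Lemma \ref{average} we have
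\begin{equation}\label{constant}
\vphi_t*\nu(x)=\int\vphi\,d\mu+O(\tau)\qquad\text{for $x\in E$ and $t\in\{\tfrac14,\tfrac12,1,2\}$.}
\end{equation}
In particular, $\nu(B(0,2))\le2^sh_2*\nu(0)\lesssim1$. Also $\nu(B_0\setminus E)\le r^{-s}\eta\le\tau$, so by (a),
\begin{equation}\label{near}
\int_{B_0}\dist(z,V)\,d\nu(z)\lesssim\delta.
\end{equation}

Let $n=\dim V$, and define the radial functions
$$w(z)=\int_2^4t^{n-1}h(tz)\,dt,\qquad\psi(z)=-\int_{|z|}^\infty t\,w(t)\,dt.$$
Both vanish outside $B_0$, and $\nabla\psi(z)=w(z)\,z$, so both are smooth. Let $L=\sum_{i=1}^n\partial_{e_i}^2$, where $e_1,\dots,e_n$ is an orthonormal basis of $V$ (thus $L=0$ if $n=0$). The function $f=\psi*\nu-\int\psi\,d\mu$ satisfies $\|f\|_{C^3}\lesssim1$, and $|f|\lesssim\tau$ on $E$ by \eqref{constant}. As $\psi$ is even, (b) applied to a constant multiple of $f$ yields
\begin{equation}\label{small}
\int L\psi\,d\nu=Lf(0)=O(\delta).
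\end{equation}

We now compute this integral. If $\pi$ is the orthogonal projection onto $V$, then $L\psi(z)=n\,w(z)+\pi(z)\cdot\nabla w(z)$. This differs by $O(\dist(z,V)\chi_{B_0}(z))$ from
$$n\,w(z)+z\cdot\nabla w(z)=\int_2^4\frac{d}{dt}\bigl(t^nh(tz)\bigr)\,dt=4^{n-s}h_{1/4}(z)-2^{n-s}h_{1/2}(z).$$
Integrating against $\nu$, and using \eqref{near} and \eqref{constant} at $x=0$, we obtain
$$\int L\psi\,d\nu=(4^{n-s}-2^{n-s})\int h\,d\mu+O(\delta).$$
Since $\int h\,d\mu\ge1$ and $|n-s|\le d$, comparison with \eqref{small} shows that
\[
\kappa\le|n-s|\lesssim|4^{n-s}-2^{n-s}|\lesssim\delta.\qedhere
\]
\end{proof}

\begin{remark}
The version with an exponent $1\le p<\infty$, noted in \cite{CPT}, follows in the same way. By \eqref{alt}, inequality \eqref{pointwise} holds with $p$-th powers in place of squares and $\eta^{p+1}$ in place of $\eta^3$. H\"older's inequality then gives
$$\iint_0^\infty\theta^s_\mu(x,r)^p\,\frac{dr}r\,d\mu(x)\le\frac{1+5^d}{\eta^{2p+1}}\iint_0^\infty|\Delta^s_\mu(x,r)|^p\,\frac{dr}r\,d\mu(x).$$
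\end{remark}

\section{The constants near the integer case}\label{secconst}

\begin{remark}
Our proof gives $N=5(d+1)10^{d+1}$, which we have not tried to optimize. No exponent $N<1$ is possible. To see this, let $1\le n\le d$ be an integer and $s=n-\kappa$, with $0<\kappa\le1/2$. Let $\mu$ be the uniform probability measure on an $n$-dimensional unit disc centered at $0$. For $x$ in the open disc, put $\ell=1-|x|$. Then $\theta^s_\mu(x,r)=r^\kappa$ for $r\le\ell$, and $\theta^s_\mu(x,r)\le\min(1,r^{-s})$ for all $r$. Hence
$$\wolf(x)\ge\frac{\ell}{2\kappa},\qquad
\int_0^\infty\Delta^s_\mu(x,r)^2\,\frac{dr}r\le\frac{(2^\kappa-1)^2}{2\kappa}+\log\frac2\ell+\frac1{2s}.$$
So the Wolff energy is $\gtrsim1/\kappa$, while the $\mu$-integral of the second quantity is $\lesssim1$.
\end{remark}

\begin{remark}
Preiss \cite{P} strengthened Marstrand's theorem by showing that, for non-integer $s$, the ratio of the upper to the lower $s$-density stays away from $1$. The problem of estimating the gap is recalled in \cite{G}. Proposition \ref{local} gives the explicit bound
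$$\limsup_{r\to0}\theta^s_\mu(x,r)\ge(1+\eta^2)\liminf_{r\to0}\theta^s_\mu(x,r)\qquad\text{for $\mu$-almost every $x$.}$$
Indeed, otherwise there are $\lambda,r_0>0$ and a Borel set $A$ with $\mu(A)>0$ such that $\lambda\le\theta^s_\mu(y,t)\le(1+\eta^2)\lambda$ for all $y\in A$ and $t<r_0$. Then $D(y,r)\le\eta\lambda\le\eta\,\theta^s_\mu(x,r)$ for all $x,y\in A$ and $r<\eta r_0/2$. By the density theorem for Radon measures \cite[Corollary 2.14]{Mat}, there is $x\in A\cap\supp\mu$ with $\mu(B(x,r)\setminus A)/\mu(B(x,r))\to0$ as $r\to0$. At this point both alternatives for \eqref{alt} fail when $r$ is small, a contradiction.
\end{remark}

\end{document}
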